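\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{The largest percolation cluster has an exponential\\ lower tail on every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchcroft's universal tightness theorem shows that, for Bernoulli bond percolation on an arbitrary graph, the largest cluster is $A$ times smaller than its typical value with probability $O(1/A)$. We determine the optimal universal rate. The probability is at most $\exp(-A/200)$ for all $A\geq 2$, whatever the graph and the edge probabilities, and only the constant can be improved. More precisely, if $Z_k$ is the number of vertices in clusters of size at least $k$, then $\PP(Z_k=0)\leq \exp(-\EE[Z_k]/(36k))$, and $Z_k$ satisfies a Bernstein inequality with variance parameter of order $k\EE[Z_k]$. The proof explores the clusters one at a time and uses only Harris' inequality and elementary martingale estimates. As a second result, we obtain exponential bounds on both tails for all symmetric norms of the sequence of cluster sizes simultaneously.
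\end{abstract}

\section{Introduction}\label{intro}

Let $\GG=(V,E)$ be a finite or countable graph, and declare each edge $e$ \textit{open} with probability $p_e\in[0,1]$, independently of the other edges. The connected components of the open subgraph are called \textit{clusters}. Fix a finite, non-empty set $\Lambda\subseteq V$ and define the \textit{size} of a set $U\subseteq V$ by
\[|U|:=\#(U\cap\Lambda).\]
On a finite graph one usually takes $\Lambda=V$. We write $\CC(v)$ for the cluster of $v$ and $|\Cmax|:=\max_v|\CC(v)|$. This paper concerns upper bounds on $\PP(|\Cmax|<k)$ that require no assumption on $\GG$, $\Lambda$ or $(p_e)$.

The basic result of this kind is the \textit{universal tightness theorem} of Hutchcroft \cite[Theorem 2.2]{Hut21}. Define the \textit{typical value} of the maximal cluster size by
\[M:=\min\{\ell\in\mathbb{N}:\PP(|\Cmax|\geq \ell)\leq e^{-1}\}.\]
The theorem states that, on every weighted graph and for every $A\geq1$,
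\begin{equation}\label{hutch}
\PP(|\Cmax|\geq AM)\leq e^{-A/9}\qquad\text{and}\qquad \PP(|\Cmax|<M/A)\leq \frac{27}{A}.
\end{equation}
In \cite{Hut21} it is used to derive a hyperscaling inequality and power-law bounds for critical long-range percolation.

The two halves of (\ref{hutch}) have very different strength. Both come from the van den Berg--Kesten inequality \cite{BK}, which gives $\PP(|\Cmax|\geq 3k)\leq\PP(|\Cmax|\geq k)^2$. Above the typical value, repeated squaring produces exponential decay. Below it one has to take square roots, and each of them only halves the distance from $1$. This argument therefore cannot give more than a polynomial lower tail.

In particular models the lower tail is far lighter. For the critical Erd\H{o}s--R\'enyi graph, Pittel \cite{Pit} showed that the limit of $\PP(|\Cmax|<n^{2/3}/A)$ as $n\to\infty$ is $\exp(-\Theta(A^{3/2}))$. De Ambroggio \cite{DA} gave a probabilistic proof of the upper bound and extended it to percolation on random regular graphs. These proofs rely on the specific structure of the models. For general graphs, as far as we know, the polynomial bound in (\ref{hutch}) has not been improved, and the true universal rate was unknown.

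\subsection{Main result}

We show that the universal rate is exponential. It costs nothing to work with hypergraphs, so from now on an edge of $\GG$ is any non-empty set of at most $r$ vertices, where $r\geq2$, and an open edge joins all of its vertices. Bond percolation on a graph is the case $r=2$. For real $k>0$, set
\[Z_k:=\sum_{v\in\Lambda}\one_{\{|\CC(v)|\geq k\}}\qquad\text{and}\qquad z_k:=\EE[Z_k]=\sum_{v\in\Lambda}\PP(|\CC(v)|\geq k).\]

\begin{thm}\label{main}
The following bounds hold for all $\GG$, $\Lambda$ and $(p_e)$ as above.
\begin{itemize}
\item[(a)] For every $k>0$,
\begin{equation}\label{nolarge}
\PP(|\Cmax|<k)\leq\exp\Big(-\frac{z_k}{18rk}\Big).
\end{equation}
\item[(b)] For every $A\geq2$,
\begin{equation}\label{tight}
\PP\Big(|\Cmax|<\frac MA\Big)\leq \exp\Big(-\frac{A}{100r}\Big),\qquad
\PP\Big(|\Cmax|<\frac{\EE|\Cmax|}{A}\Big)\leq \exp\Big(-\frac{A-1}{18r}\Big).
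\end{equation}
\item[(c)] For every $k>0$,
\begin{align}
\PP(Z_k\leq z_k-x)&\leq\exp\Big(-\frac{x^2}{448r^2kz_k}\Big)&&\text{for }0<x\leq z_k,\label{low}\\
\PP(Z_k\geq z_k+x)&\leq\exp\Big(-\frac{x^2}{448r^2k(z_k+x)}\Big)&&\text{for }x>0.\label{up}
\end{align}
\end{itemize}
\end{thm}

Thus, up to constants, $Z_k$ obeys the Chernoff bounds of a sum of independent random variables bounded by $k$. This is so even though the events $\{|\CC(v)|\geq k\}$ may all depend on one another. We have not tried to optimise the numerical constants.

\begin{obs}[Optimality]
The order $A/r$ of the exponents in (\ref{tight}) is best possible. Given $A\geq r$, put $a:=\lceil A/(r-1)\rceil$. Take $2a$ edges with $r$ vertices each, which share one vertex and are otherwise disjoint. Let $p_e=1/2$ and $\Lambda=V$. Then $|\Cmax|$ is distributed as $1+(r-1)\mathrm{Bin}(2a,1/2)$, so both $M$ and $\EE|\Cmax|$ exceed $A$. Both probabilities in (\ref{tight}) are therefore at least
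\[\PP(|\Cmax|=1)=4^{-a}\geq\exp\big(-3A/(r-1)\big).\]
Attaching to every vertex a surely open path of the same length gives such examples at arbitrarily large scales. Since (\ref{tight}) is deduced from (\ref{nolarge}), the factor $1/(18r)$ in (\ref{nolarge}) also has the optimal order.
\end{obs}

\begin{obs}[Model-dependent exponents]
Part (a) turns any lower bound on the tail of a single cluster into a lower-tail bound for the largest one. For instance, take a graph with $n$ vertices, $\Lambda=V$ and $k=n^{2/3}/A$. If $\PP(|\CC(v)|\geq k)\geq bk^{-1/2}$ for all $v$, then (\ref{nolarge}) reads
\[\PP(|\Cmax|<n^{2/3}/A)\leq\exp(-bA^{3/2}/36).\]
So the general inequality retains Pittel's exponent. By \cite[Theorem 1.3(i)]{BCHSS}, the hypothesis holds for large $A$ in the critical window of finite transitive graphs satisfying the triangle condition.
\end{obs}

\begin{obs}[Site percolation]
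Consider site percolation on a graph of maximum degree $\Delta$. Add a midpoint, not belonging to $\Lambda$, to each bond. Represent a site $v$ by the hyperedge consisting of $v$ and the adjacent midpoints. Clusters of size at least two are then the same in the two models, so parts (a) and (c) hold for $k>1$ with $r=\Delta+1$. A star whose centre is closed with probability $1/2$ shows that some dependence on $\Delta$ is necessary here.
\end{obs}

\subsection{Related work}

Lower bounds on $|\Cmax|$ are commonly obtained by applying the second moment method to $Z_k$, as in the work of Borgs, Chayes, Kesten and Spencer \cite{BCKS} and of Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS}. This gives polynomial error probabilities.

The usual exponential inequalities do not directly yield Theorem \ref{main}. Janson's inequality \cite{Jan}, in the form for increasing events due to Riordan and Warnke \cite{RW}, gives no decay when all the events $\{|\CC(v)|\geq k\}$ are dependent. Talagrand's inequality for certifiable functions \cite{Tal} gives, for graphs with $\Lambda=V$, a variance parameter of order $k^2z_k$ instead of $kz_k$. In the critical Erd\H{o}s--R\'enyi graph, for example, this says nothing once $k$ exceeds $n^{2/5}$.

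Hutchcroft \cite[Theorem 3.2]{Hut22} extended universal tightness to the $\ell^p$ norms of the sequence of cluster sizes; we return to this in Section \ref{norms}. Independence matters: Zhang \cite{Zha} has recently shown that even tightness can fail for level-set clusters of the Gaussian free field.

Several ingredients of our proof are known. Martingale analysis of exploration processes is standard; see Aldous \cite{Ald} and Nachmias and Peres \cite{NP}. The technique of bounding the lower tail by multiplying conditional estimates over successive clusters is used in \cite{DA}. Our martingale $1-S_t$ is a conditional version of the magnetisation of Aizenman and Barsky \cite{AB}, and Vanneuville \cite{Van} also follows the magnetisation along an exploration. The estimate for powers of $S_t/S_{t-1}$ is the usual Hellinger process computation \cite[Chapter IV]{JS}. What is new is the resulting bound on the quadratic variation of the exploration martingale, contained in Propositions \ref{step} and \ref{round}.

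\subsection{Notation and structure of the paper}

\paragraph{Notation.} We write $[n]:=\{1,\dots,n\}$ and $a\wedge b:=\min\{a,b\}$. A \textit{configuration} is an element $\omega\in\{0,1\}^E$, with $1$ meaning open. The words \textit{increasing} and \textit{decreasing} are meant in the weak sense and refer to the coordinatewise order. Given $k$, a cluster is \textit{large} if its size is at least $k$, and \textit{small} otherwise.

\paragraph{Structure of the paper.} Section \ref{tools} collects three standard facts. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{norms} extends part (b) to the whole sequence of cluster sizes.

\subsection{Some useful tools}\label{tools}

\begin{lem}[Harris \cite{Har}]\label{harris}
Under a product measure on $\{0,1\}^E$, with $E$ finite, two decreasing functions have non-negative covariance. Consequently, an increasing and a decreasing function have non-positive covariance.
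\end{lem}

In the next two lemmas, $(\FF_t)_{0\leq t\leq m}$ is a filtration on a finite probability space and $\FF_0$ is trivial. The first is the estimate behind Freedman's inequality \cite{Fre}.

\begin{lem}\label{freedman}
Let $(N_t)$ be a martingale with $|N_t-N_{t-1}|\leq1$, and set $Q:=\sum_{t=1}^m\Var(N_t|\FF_{t-1})$. Then $\EE[\exp(a(N_m-N_0)-a^2Q)]\leq1$ whenever $|a|\leq1$.
\end{lem}

\begin{proof}
Since $e^x\leq1+x+x^2$ on $[-1,1]$, we have $\EE[e^{a(N_t-N_{t-1})}|\FF_{t-1}]\leq\exp(a^2\Var(N_t|\FF_{t-1}))$. Now iterate.
\end{proof}

The second combines the energy inequality (see \cite{Gar}) with Doob's maximal inequality.

\begin{lem}\label{energy}
Let $(y_t)$ be a martingale with $y_m\in\{0,1\}$. Set $D:=\sum_{t=1}^m\Var(y_t|\FF_{t-1})$ and $y_*:=\max_ty_t$. Then
\[\EE[e^{D}]\leq1+\tfrac43y_0\qquad\text{and}\qquad\EE[e^{y_*^2}]\leq1+2(e-1)y_0.\]
\end{lem}

\begin{proof}
Let $D_t$ be the sum of the first $t$ terms of $D$. Then $\EE[D-D_t|\FF_t]=y_t(1-y_t)$, and
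\[e^{D-D_t}-1=\sum_{u>t}\big(e^{D-D_{u-1}}-e^{D-D_u}\big)\leq\sum_{u>t}(D_u-D_{u-1})e^{D-D_{u-1}}.\]
Let $B<\infty$ be the largest value of $\EE[e^{D-D_t}|\FF_t]$ over all times and outcomes. Since $D_u-D_{u-1}$ is $\FF_{u-1}$-measurable, the last display gives
\[\EE[e^{D-D_t}|\FF_t]\leq1+By_t(1-y_t).\]
Hence $B\leq1+B/4$, that is, $B\leq4/3$. Taking $t=0$ proves the first bound.

Doob's inequality gives $\PP(y_*\geq x)\leq y_0/x$, so $\EE[y_*^2]=\int_0^12x\,\PP(y_*\geq x)\,dx\leq2y_0$. The second bound follows because $e^x\leq1+(e-1)x$ on $[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $k>0$ and measure sizes in units of $k$:
\[\mu(U):=|U|/k,\qquad f(s):=s\one_{\{s\geq1\}},\qquad Z:=Z_k/k=\sum_{\CC}f(\mu(\CC)),\qquad h:=\EE[Z].\]
The sum runs over all clusters, and we call $\mu(U)$ the \textit{mass} of $U$. All three parts of the theorem will follow from the inequality
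\begin{equation}\label{master}
\EE\Big[\exp\big(\lambda(Z-h)-112r^2\lambda^2Z\big)\Big]\leq1\qquad\text{for }|\lambda|\leq\frac1{18r}.
\end{equation}

\subsection{Heuristic derivation of the bounds}

This subsection is informal and is not used in the proof.

Reveal the clusters one after another, and let $N_t$ be the conditional expectation of $Z$ after $t$ edges have been examined. If there is no large cluster, then $N_t$ travels from $h$ to $0$. For a martingale with bounded increments this is exponentially unlikely in $h$, unless its quadratic variation is much larger than $h$. We therefore aim to show that the quadratic variation is $O(Z)$, with exponential error bounds.

The difficulty is that, on a general graph, a single small cluster may occupy a bottleneck and spoil the chances of many others. To rule this out, we compare $N_t$ with two martingales that concern only the final mass $s$ of the cluster being explored. These are the conditional probability $y_t$ that $s\geq1$, and the conditional expectation $S_t$ of $e^{-s}$. Opening an edge changes $Z$ either by making the current cluster large, or by attaching small clusters to it when it is large anyway. Harris' inequality shows that, roughly,
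\[|\Delta N_t|\lesssim|\Delta y_t|+y_t\,|\Delta\log S_t|.\]

The quadratic variation of $y_t$ has mean at most $y_0$. A positive martingale loses in logarithm an amount comparable to the sum of its squared relative increments. As $S_t$ starts below $1$ and ends at $e^{-s}$, the second term contributes about $s\max_ty_t^2$ at most. For a large cluster this is at most $s$, and the contribution of small clusters has mean $O(y_0)$. Finally, $y_0\leq\EE[f(s)]$. So the quadratic variation spent on each cluster is controlled by what that cluster contributes to $Z$.

\subsection{The exploration process and the proof of the theorem}

Assume for now that $\GG$ is finite, with $m$ edges. Fix orderings of $V$ and of $E$.

\medskip
\noindent\textbf{Algorithm 1.} Initially no edge is revealed. Round $i=1,2,\dots$ runs as follows.
\begin{itemize}
\item[(a)] If $\CC_1\cup\dots\cup\CC_{i-1}=V$, stop. Otherwise let the \textit{root} $v_i$ be the first vertex outside this union, and set $T:=\{v_i\}$.
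\item[(b)] While some unrevealed edge meets $T$, reveal the state of the first such edge. If it is open, add its vertices to $T$.
\item[(c)] When no unrevealed edge meets $T$, set $\CC_i:=T$.
\end{itemize}

Then $\CC_i=\CC(v_i)$, and every edge is revealed exactly once. Let $e_t$ be the $t$-th revealed edge, let $\xi_t$ be its state, and put $\FF_t:=\sigma(\xi_1,\dots,\xi_t)$. The edge $e_t$ and the round in which it is revealed are $\FF_{t-1}$-measurable. Given $\FF_t$, the unrevealed edges are independent and have their original probabilities. We write
\[p_t:=p_{e_t}\qquad\text{and}\qquad\sigma_t^2:=p_t(1-p_t).\]

Let $t_0:=0$, and let $t_i$ be the number of edges revealed by the end of round $i$. If there is no round $i$, put $t_i:=m$ and $\CC_i:=\emptyset$. The $t_i$ are stopping times, and $t_i=t_{i-1}$ is possible. The existence of round $i$ and its root are determined by $\FF_{t_{i-1}}$, while $\CC_i$ is determined by $\FF_{t_i}$.

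Consider a step $t$ that belongs to round $i$. For $j\in\{0,1\}$, let $\EE_t^j$ and $\PP_t^j$ refer to the product measure in which $e_1,\dots,e_{t-1}$ have their revealed states, $e_t$ has state $j$, and all other edges have their original probabilities. With the root $v_i$ held fixed, write $s:=\mu(\CC(v_i))$ and define
\begin{gather*}
\theta_t:=\EE_t^1[Z]-\EE_t^0[Z],\qquad d_t:=\PP_t^1(s\geq1)-\PP_t^0(s\geq1),\\
q_t:=1-\frac{\EE_t^1[e^{-s}]}{\EE_t^0[e^{-s}]},\qquad \pi_t:=\PP(s\geq1|\FF_{t-1}).
\end{gather*}
These four quantities are $\FF_{t-1}$-measurable, and $d_t,q_t,\pi_t\in[0,1]$. The martingale $N_t:=\EE[Z|\FF_t]$ satisfies
\begin{equation}\label{incr}
N_0=h,\qquad N_m=Z,\qquad N_t-N_{t-1}=(\xi_t-p_t)\theta_t.
\end{equation}
Our first proposition bounds these increments in terms of the current cluster alone.

\begin{prop}\label{step}
At every step $t$ we have $0\leq\theta_t\leq r$ and $\theta_t\leq r(d_t+\pi_tq_t)$.
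\end{prop}

The second controls the predictable quadratic variation of $N_t/r$ during one round, namely
\[Q_i:=r^{-2}\sum_{t_{i-1}<t\leq t_i}\sigma_t^2\theta_t^2.\]

\begin{prop}\label{round}
For every $i\geq1$,
\[\EE\Big[\exp\Big(\frac{Q_i-56f(\mu(\CC_i))}{80}\Big)\,\Big|\,\FF_{t_{i-1}}\Big]\leq1.\]
\end{prop}

We first deduce the theorem from these two statements.

\paragraph{Proof of (\ref{master}).}
Put $Q:=\sum_iQ_i$ and recall that $Z=\sum_if(\mu(\CC_i))$. There are at most $\#V$ rounds, and $Q_i$ and $\CC_i$ are $\FF_{t_i}$-measurable. Applying Proposition \ref{round} for $i=\#V,\dots,1$ in turn gives $\EE[\exp((Q-56Z)/80)]\leq1$.

Let $|a|\leq1/9$. Since $80a^2\leq1$, Jensen's inequality yields
\[\EE\big[\exp\big(a^2Q-56a^2Z\big)\big]\leq1.\]
By (\ref{incr}) and Proposition \ref{step}, Lemma \ref{freedman} applies to $N_t/r$, so that
\[\EE\big[\exp\big(a(Z-h)/r-a^2Q\big)\big]\leq1.\]
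The Cauchy--Schwarz inequality now eliminates $Q$:
\[\EE\Big[\exp\Big(\frac{a}{2r}(Z-h)-28a^2Z\Big)\Big]\leq1.\]
With $a=2r\lambda$, this is (\ref{master}) for finite $\GG$.

If $\GG$ is countably infinite, enumerate its edges and let $\GG_\ell$ consist of the first $\ell$ edges, their vertices and $\Lambda$. As $\Lambda$ is finite, in every configuration the clusters of $\GG_\ell$ and of $\GG$ induce the same partition of $\Lambda$ for all large $\ell$. The corresponding values of $Z$ are then equal, and they are always at most $\#\Lambda/k$. Hence (\ref{master}) passes to $\GG$ by bounded convergence.\qed

\paragraph{Proof of Theorem \ref{main}.}
(a) Take $\lambda=-1/(18r)$ in (\ref{master}). On the event $\{|\Cmax|<k\}=\{Z=0\}$ the integrand equals $e^{h/(18r)}$. Since $h=z_k/k$, this proves (\ref{nolarge}).

(b) As $|\Cmax|\geq1$, we have $M\geq2$. Let $k=M/A$, so that $k\leq M/2\leq M-1$. By the definition of $M$,
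\[z_k\geq(M-1)\PP(|\Cmax|\geq M-1)\geq\frac{M}{2e}=\frac{Ak}{2e}.\]
The first bound follows from (a), because $36e<100$. For the second, take $k=\EE|\Cmax|/A$. Since $Z_k\geq|\Cmax|-k$, we have $z_k\geq(A-1)k$, and (a) applies again.

(c) Put $u:=x/k$. For (\ref{low}), take $\lambda=-u/(224r^2h)$. On $\{Z\leq h-u\}$ the exponent in (\ref{master}) is at least
\[|\lambda|u-112r^2\lambda^2h=\frac{u^2}{448r^2h}.\]
For (\ref{up}), take $\lambda=u/(224r^2(h+u))$. Then $\lambda\geq112r^2\lambda^2$, so the exponent is increasing in $Z$. On $\{Z\geq h+u\}$ it is therefore at least
\[\lambda u-112r^2\lambda^2(h+u)=\frac{u^2}{448r^2(h+u)}.\]
In both cases $|\lambda|\leq1/(224r^2)\leq1/(18r)$, and Markov's inequality finishes the proof.\qed

\subsubsection{Proofs of Propositions \ref{step} and \ref{round}}

\paragraph{Proof of Proposition \ref{step}.}
Fix the history before step $t$. We work under the product measure $\PP^0_t$, in which $e_t$ is closed. Opening $e_t$ produces a configuration with law $\PP^1_t$.

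Let $K$ be the cluster of the current root. It contains the set $T$ of Algorithm 1, and therefore meets $e_t$. Let $K_1,\dots,K_\ell$ be the other clusters that meet $e_t$, so that $\ell\leq r-1$. Set
\[a:=\mu(K)\qquad\text{and}\qquad b:=\mu(K_1)+\dots+\mu(K_\ell).\]
Opening $e_t$ merges these clusters into one of mass $a+b$. In particular,
\begin{equation}\label{dq}
d_t=\PP_t^0(a<1\leq a+b)\qquad\text{and}\qquad q_t=\frac{\EE_t^0[e^{-a}(1-e^{-b})]}{\EE_t^0[e^{-a}]}.
\end{equation}

Let $\Gamma$ be the change in $Z$ caused by opening $e_t$, so that $\theta_t=\EE_t^0[\Gamma]$. If $a+b<1$, then $\Gamma=0$. Otherwise $\Gamma$ is the total mass of the small clusters among $K,K_1,\dots,K_\ell$. Hence $0\leq\Gamma\leq r$, which proves the first claim.

If $a\geq1$, then $\Gamma\leq x:=b\wedge(r-1)$. Moreover,
\[1-e^{-b}\geq1-e^{-x}\geq\frac{x}{1+x}\geq\frac xr.\]
In all cases, therefore, $\Gamma\leq r\one_{\{a<1\leq a+b\}}+r\one_{\{a\geq1\}}(1-e^{-b})$. Taking expectations gives
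\begin{equation}\label{split}
\theta_t\leq rd_t+r\,\EE_t^0\big[\one_{\{a\geq1\}}(1-e^{-b})\big].
\end{equation}

The variable $b$ is not monotone in the configuration, so we first condition on $K$. For a fixed set $U\subseteq V$, let $b_U$ be the mass of the set of vertices that lie in $e_t\setminus U$ or are joined to it by a path of open edges, all disjoint from $U$. Define
\[\tau(U):=\EE_t^0[1-e^{-b_U}].\]
Enlarging $U$ can only decrease $b_U$, so $\tau$ is decreasing under inclusion. The event $\{K=U\}$ depends only on the edges that meet $U$, whereas $b_U$ depends only on the other edges. Furthermore, $b=b_U$ on this event. It follows that
\[\EE_t^0[1-e^{-b}\,|\,K]=\tau(K).\]

The set $K$ increases with the configuration. Thus $\tau(K)$ and $e^{-a}$ are decreasing functions of the configuration, while $\one_{\{a\geq1\}}$ is increasing. Since $a$ is a function of $K$, two applications of Lemma \ref{harris} give
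\begin{align*}
\EE_t^0\big[\one_{\{a\geq1\}}(1-e^{-b})\big]&=\EE_t^0\big[\one_{\{a\geq1\}}\tau(K)\big]\leq\PP_t^0(a\geq1)\,\EE_t^0[\tau(K)],\\
\EE_t^0\big[e^{-a}(1-e^{-b})\big]&=\EE_t^0\big[e^{-a}\tau(K)\big]\geq\EE_t^0[e^{-a}]\,\EE_t^0[\tau(K)].
\end{align*}
By (\ref{dq}), the second line says that $\EE_t^0[\tau(K)]\leq q_t$. Also $\PP_t^0(a\geq1)=\pi_t-p_td_t\leq\pi_t$. The first line is therefore at most $\pi_tq_t$, and (\ref{split}) gives the result.\qed

\paragraph{Proof of Proposition \ref{round}.}
Fix the history up to time $t_{i-1}$ and work conditionally on it. If there is no round $i$, there is nothing to prove. Otherwise, shift time so that the round starts at time $0$. Let $m'$ be the number of edges unrevealed at that time, and let $\rho\leq m'$ be the stopping time at which the round ends. Put $s:=\mu(\CC_i)$ and, for $0\leq t\leq m'$,
\[y_t:=\PP(s\geq1|\FF_t),\qquad S_t:=\EE[e^{-s}|\FF_t]\in(0,1],\qquad y_*:=\max_ty_t.\]
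Both martingales are constant from time $\rho$ on, with values $\one_{\{s\geq1\}}$ and $e^{-s}$. Within this proof we set $d_t=q_t=0$ for $t>\rho$. For $t\leq\rho$ we have $\pi_t=y_{t-1}$, so Proposition \ref{step} gives
\begin{equation}\label{QDJ}
Q_i\leq2(D+J),\qquad\text{where}\qquad D:=\sum_{t=1}^{m'}\sigma_t^2d_t^2,\qquad J:=\sum_{t=1}^{m'}\sigma_t^2y_{t-1}^2q_t^2.
\end{equation}
Since $\Var(y_t|\FF_{t-1})=\sigma_t^2d_t^2$, the sum $D$ is the one in Lemma \ref{energy}. The next lemma deals with $J$.

\begin{lem}\label{hell}
We have $\EE\big[\exp\big(J/8-y_*^2s/2\big)\big]\leq1$.
\end{lem}

\begin{proof}
Let $R_t:=S_t/S_{t-1}$. Given $\FF_{t-1}$, this ratio equals $1/(1-p_tq_t)$ with probability $1-p_t$, and $(1-q_t)/(1-p_tq_t)$ with probability $p_t$. It has mean $1$, and $1-\sqrt{1-q_t}\geq q_t/2$. Hence
\[\EE\big[\sqrt{R_t}\,\big|\FF_{t-1}\big]^2=1-\Var\big(\sqrt{R_t}\,\big|\FF_{t-1}\big)=1-\sigma_t^2\frac{(1-\sqrt{1-q_t})^2}{1-p_tq_t}\leq e^{-\sigma_t^2q_t^2/4}.\]

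Define $\beta_0:=0$ and $\beta_t:=\frac12\max_{u<t}y_u^2$ for $t\geq1$. This sequence is predictable and non-decreasing, with values in $[0,1/2]$. By concavity of $x\mapsto x^{2\beta_t}$,
\[\EE\big[R_t^{\beta_t}\big|\FF_{t-1}\big]\leq\EE\big[\sqrt{R_t}\,\big|\FF_{t-1}\big]^{2\beta_t}\leq e^{-\beta_t\sigma_t^2q_t^2/4}\leq e^{-\sigma_t^2y_{t-1}^2q_t^2/8}.\]
Iterating, we obtain
\[\EE\Big[\exp\Big(\frac J8+\sum_{t=1}^{m'}\beta_t\log R_t\Big)\Big]\leq1.\]
Finally, summation by parts and the bound $\log S_{t-1}\leq0$ give
\[\sum_{t=1}^{m'}\beta_t\log R_t=\beta_{m'}\log S_{m'}-\sum_{t=1}^{m'}(\beta_t-\beta_{t-1})\log S_{t-1}\geq-\beta_{m'}s\geq-\frac{y_*^2s}{2}.\qedhere\]
\end{proof}

Considering the cases $s<1$ and $s\geq1$ separately, we see that $y_*^2s\leq y_*^2+f(s)$. Define
\[U_1:=\frac J8-\frac{y_*^2+f(s)}2,\qquad U_2:=D,\qquad U_3:=y_*^2,\qquad U_4:=-f(s).\]
Lemmas \ref{hell} and \ref{energy} give
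\[\EE[e^{U_1}]\leq1,\qquad\EE[e^{U_2}]\leq1+\tfrac43y_0,\qquad\EE[e^{U_3}]\leq1+2(e-1)y_0.\]
The variable $f(s)$ is non-negative, and is at least $1$ with probability $y_0$. Therefore
\[\EE[e^{U_4}]\leq1-(1-e^{-1})y_0.\]
This last gain will cancel the two losses. Indeed,
\[\frac{D+J}{40}-\frac7{10}f(s)=\frac15U_1+\frac1{40}U_2+\frac1{10}U_3+\frac35U_4+\frac3{40}\cdot0,\]
and the five coefficients on the right sum to $1$. By convexity of the exponential,
\[\EE\Big[\exp\Big(\frac{D+J}{40}-\frac7{10}f(s)\Big)\Big]\leq1+y_0\Big(\frac1{30}+\frac{e-1}5-\frac35(1-e^{-1})\Big)\leq1.\]
The last step holds because $\frac1{30}+\frac{e-1}5<0.378<\frac35(1-e^{-1})$. By (\ref{QDJ}), the exponent on the left is at least $(Q_i-56f(s))/80$. This proves the proposition.\qed

\section{Exponential tightness of the whole sequence of cluster sizes}\label{norms}

Let $n:=\#\Lambda$. Write $X=(X_1,\dots,X_n)$ for the sizes of the clusters that meet $\Lambda$, listed in decreasing order and padded with zeros. For $j\in[n]$, set
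\[Y_j:=X_1+\dots+X_j\qquad\text{and}\qquad m_j:=\EE[Y_j].\]
A norm on $\mathbb{R}^n$ is \textit{symmetric} if it is invariant under permutations and sign changes of the coordinates. The $\ell^p$ norms treated in \cite{Hut22} are examples, and $\|X\|_\infty=|\Cmax|$.

\begin{thm}\label{second}
There are constants $A_0,c>0$, depending only on $r$, such that the following hold for every $A\geq A_0$.
\begin{itemize}
\item[(a)] For every $j\in[n]$, we have $\PP(m_j/A\leq Y_j\leq Am_j)\geq1-\exp(-cjA)$.
\item[(b)] With probability at least $1-\exp(-cA)$, every symmetric norm satisfies
\[A^{-1}\,\EE\|X\|\leq\|X\|\leq A\,\EE\|X\|.\]
\end{itemize}
\end{thm}

\subsection{The sum of the $j$ largest clusters}

We first prove part (a). Put $\kappa:=1/(1792r^2)$. Theorem \ref{main}(c) implies that, for every $k>0$,
\begin{equation}\label{crude}
\PP(Z_k\leq z_k/2)\leq e^{-\kappa z_k/k}\qquad\text{and}\qquad\PP(Z_k\geq z)\leq e^{-\kappa z/k}\quad\text{for }z\geq2z_k.
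\end{equation}
We also use two deterministic relations:
\begin{equation}\label{det}
Y_j\leq jk+Z_k,\qquad\text{and}\qquad Y_j<jk\ \Longrightarrow\ Z_k<jk.
\end{equation}
The first follows by separating the small and the large clusters. For the second, $Y_j<jk$ forces $X_j<k$, and then $Z_k\leq Y_j$.

For the lower tail, let $A\geq3$ and $k:=m_j/(Aj)$. Taking expectations in the first relation gives $z_k\geq(A-1)jk\geq2jk$. Hence
\begin{equation}\label{Ylow}
\PP(Y_j<m_j/A)\leq\PP(Z_k<jk)\leq\PP(Z_k\leq z_k/2)\leq e^{-\kappa(A-1)j}.
\end{equation}

For the upper tail, let $k:=2m_j/j$. Markov's inequality and (\ref{det}) give $\PP(Z_k<jk)\geq1/2$. If $z_k\geq2jk$, then (\ref{crude}) forces $e^{-\kappa z_k/k}\geq1/2$, and so $z_k\leq k/\kappa$. Thus $z_k\leq jk/\kappa$ in every case.

Now let $A\geq8/\kappa$, so that $z:=Ajk/4\geq2z_k$. By (\ref{det}), the event $Y_j>Am_j=Ajk/2$ implies $Z_k>(A/2-1)jk\geq z$. Therefore
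\begin{equation}\label{Yup}
\PP(Y_j>Am_j)\leq e^{-\kappa Aj/4}.
\end{equation}
Part (a) follows from (\ref{Ylow}) and (\ref{Yup}).\qed

\subsection{Symmetric norms}

For part (b) we use Fan's dominance theorem \cite{Fan}. It states that if $x,x'\in[0,\infty)^n$ have decreasing coordinates and $x_1+\dots+x_j\leq x'_1+\dots+x'_j$ for all $j$, then $\|x\|\leq\|x'\|$ for every symmetric norm.

Define
\[W:=\max_{j\in[n]}\max\{Y_j/m_j,\ m_j/Y_j\}.\]
Summing the bound of part (a) over $j$ gives $\PP(W>A)\leq2e^{-cA}$ for all $A$ above a threshold that depends only on $r$. In particular, $\EE[W]\leq C$ for some $C=C(r)\geq1$.

The vector $\EE[X]$ has decreasing coordinates, and its partial sums are the $m_j$. By Fan's theorem, every symmetric norm satisfies
\[W^{-1}\|\EE[X]\|\leq\|X\|\leq W\|\EE[X]\|.\]
Jensen's inequality and the upper bound just obtained give $\|\EE[X]\|\leq\EE\|X\|\leq C\|\EE[X]\|$. Consequently,
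\[(CW)^{-1}\,\EE\|X\|\leq\|X\|\leq W\,\EE\|X\|.\]
The conclusion of part (b) therefore holds on the event $\{W\leq A/C\}$, which does not depend on the norm. Decreasing $c$ and increasing $A_0$ completes the proof.\qed

\end{document}
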